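\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\title[Uniform Hilbert irreducibility over function fields]{A uniform Hilbert irreducibility theorem for function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert's irreducibility theorem, universal Hilbert set, function field, B\"uchi's problem, diagonal equation}
\subjclass{Primary: 12E25. Secondary: 11R58, 11U05, 14G05.}

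\begin{document}
\begin{abstract}
Let $K$ be any field and $F$ a finite extension of $K(t)$.
We give an explicit sequence $c_1, c_2, \ldots$ in $K(t)$ such that, if $P \in F[T,Y]$ is irreducible and separable in $Y$, then the number of $n$ for which $P(c_n, Y)$ fails to be irreducible is bounded in terms of $\deg P$ and $[F:K(t)]$ alone.
The bound does not depend on the coefficients of $P$, on $K$, or on the characteristic.
We deduce that multiplication in $F$ is positive-existentially definable from linear equations and the value set of any non-additive polynomial with non-zero derivative.
In particular, systems of diagonal equations of degree $e$ over $\ff_p(t)$ are undecidable exactly when $e$ is not a power of $p$.
\end{abstract}
\maketitle

\section{Introduction}
Take an irreducible polynomial $P \in \qq[T,Y]$ which involves $Y$, and substitute $T = 1, 2, 3, \ldots$ in turn.
Hilbert's irreducibility theorem promises that sooner or later an irreducible polynomial in $Y$ will appear.
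How long one may have to wait has been studied by Schinzel and Zannier \cite{SZ95}, D\`ebes and Walkowiak \cite{DW08}, and many others.
Over global function fields, quantitative versions are due to Bary-Soroker and Entin \cite{BE19}, Paredes and Sasyk \cite{PS22}, and Cluckers, D\`ebes, Hendel, Nguyen and Vermeulen \cite{CDHNV23}.
All of these bounds depend on the coefficients of $P$.
Whether such a dependence is needed is one of the uniformity questions for thin sets, see Bonolis, Pierce and Woo \cite{BPW26}.
In its simplest form it reads as follows.
We call a polynomial \emph{separable} if it has positive degree in $Y$ and no repeated roots as a polynomial in $Y$.

\begin{ques}\label{Q:finite}
Let $F$ be a number field or a function field, and let $d \geq 1$.
Is there a finite set $\Sigma \subseteq F$ such that every irreducible separable $P \in F[T,Y]$ of degree at most $d$ has an irreducible specialisation $P(c,Y)$ with $c \in \Sigma$?
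\end{ques}

One can ask for more.
An infinite subset of $F$ is a \emph{universal Hilbert set} if every irreducible separable $P$ stays irreducible at all but finitely many of its elements.
Such sets go back to Gilmore and Robinson \cite{GR55}, and explicit ones over $\qq$ were given by Sprind\v{z}uk \cite{Spr81}, Yasumoto \cite{Yas87}, and D\`ebes and Zannier \cite{DZ98}.
There too, the bound on the number of exceptions depends on $P$.

\begin{ques}\label{Q:universal}
Does $F$ have a universal Hilbert set for which the number of exceptions is bounded in terms of $\deg P$?
\end{ques}

Exceptions come from rational points on curves, so one might hope to use the uniform bounds for curves which Caporaso, Harris and Mazur derived from Lang's conjecture \cite{CHM97}.
Over $\ff_p(t)$, however, such bounds are false, even for smooth non-isotrivial curves of fixed genus at least $2$ \cite{CUV12}.
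We show that both questions nevertheless have a positive answer for every function field.
For $n \geq 1$ put
$$ c_n = t^{(2n)!} + \frac{1}{t^{(2n)!} + (1+t)\,t^{(2n+1)!}}. $$

\begin{thm}[see Section \ref{S:final}]\label{T:main}
For all $d, m \geq 1$ there exists $N = N(d,m)$ with the following property.
Let $K$ be a field, let $F/K(t)$ be an extension of degree at most $m$, and let $P \in F[T,Y]$ be irreducible and separable of degree at most $d$.
Then $P(c_n, Y)$ is irreducible over $F$ for all but at most $N$ indices $n$.
\end{thm}

After enlarging the base field, every finitely generated transcendental extension is of this form.
Thus Theorem \ref{T:main} covers $\ff_p(t)$, $\mathbb{C}(t)$, and all infinite finitely generated fields other than number fields.
Our method differentiates with respect to $t$, so it says nothing about number fields, and we do not compute $N$.

Let $q \in \zz[t]$ be the product of the denominators of $c_1, \ldots, c_{N+1}$.
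Applying the theorem to $P(qT, Y)$ shows that one of the polynomials $qc_1, \ldots, qc_{N+1} \in \zz[t]$ is a good specialisation for $P$.
So the least degree of a good polynomial specialisation is also bounded in terms of $d$ and $m$.

Already the polynomials $Y^e - Q(T)$ are of interest.
B\"uchi's problem asks whether a monic polynomial $Q$ of degree $e$ must be an $e$-th power once $Q(1), \ldots, Q(M)$ are, with $M$ independent of $Q$.
Its purpose is to define multiplication from addition and $e$-th powers, and so to carry undecidability over to diagonal equations; see the survey \cite{PPV10}.
For function fields of characteristic $0$ it was solved by Vojta for $e = 2$ \cite{Voj00} and by Pasten for all $e$ \cite{Pas13}.
In characteristic $p$, Pheidas and Vidaux \cite{PV10} and Shlapentokh and Vidaux \cite{SV11} treated $e=2$, and Pasten and Wang \cite{PW15} higher powers.
These arguments test $Q$ at many constants, so with coefficients in $\ff_p[t]$ they need $p$ to be large.
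They must also allow for exceptional solutions such as the following one from \cite{PV10}.

\begin{ex}\label{E:Frobenius}
Let $q$ be a power of an odd prime $p$, and let $Q(T) = (T+t)(T+t^q)$.
Then $Y^2 - Q(T)$ is irreducible, but $Q(c) = (c+t)^{q+1}$ is a square for every $c \in \ff_q$.
\end{ex}

Testing at the $c_n$ instead of at constants removes both difficulties, and it allows us to replace $X^e$ by an arbitrary polynomial.

\begin{thm}[see Theorem \ref{T:multiplication}]\label{TI:multiplication}
Let $F$ be a finite extension of $K(t)$.
Let $f \in F[X]$ have non-zero derivative, and assume that $f - f(0)$ is not additive.
Then multiplication is positive-existentially definable in $F$ from $0$, $1$, addition, multiplication by $t$ and by the coefficients of $f$, and a predicate for $f(F)$.
\end{thm}

Combining this with the undecidability theorem of Eisentr\"ager and Shlapentokh \cite{ES17}, in the form with coefficients in $\zz[t]$ proved by Daans \cite{Daa25}, we obtain the consequence B\"uchi was after, for all primes $p$.

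\begin{thm}[see Corollary \ref{C:diagonal}]\label{TI:diagonal}
Let $K$ be a field of characteristic $p>0$ without algebraically closed subfields, let $F$ be a finite extension of $K(t)$, and let $e \geq 2$ be an integer which is not a power of $p$.
No algorithm decides whether a system
$$ a_{i1}X_1^e + \dots + a_{in}X_n^e = b_i \qquad (i = 1, \ldots, l) $$
with $a_{ij}, b_i \in \ff_p[t]$ has a solution in $F$.
\end{thm}

The condition on $e$ is needed: if $e$ is a power of $p$, then over $\ff_p(t)$ such a system is a problem of linear algebra over $\ff_p(t^e)$.

The paper is organised as follows.
In Section \ref{S:prelim} we reduce Theorem \ref{T:main} to a statement about covers of the line over $k(t)$, with $k$ algebraically closed.
Such a cover is a surface over $k$, and we measure its size by the degree $\delta$ in $t$ of its discriminant.

In Section \ref{S:generators} we find a function $y$ on the cover, of height $O(\delta)$, whose partial derivatives have poles of total degree at least a fixed fraction of $\delta$.
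Wild ramification and degenerate fibres need no separate treatment here.

At a rational point over $T = c$, on the other hand, $y_t + c'y_T$ is the derivative of the value of $y$, and differentiation creates no new poles.
In Section \ref{S:reduction} we play these two facts against each other.
The outcome is that $\delta$ is bounded in terms of the heights of the elements $c$, provided the pairs $(c, c')$ lie on no curve of small degree.
In Example \ref{E:Frobenius} they lie on the line $c'=0$.
Differentiating rational points is a classical device, see for instance \cite{Vol91}, and the counting argument is of the type used by Runge and Siegel.

In Section \ref{S:final} we show that a cover which is small compared with $c_n$ has no rational point over $c_n$, and this finishes the proof.
For this step we use subfields of an ultraproduct cut out by height conditions, as in the work of Yasumoto \cite{Yas87, Yas89}.
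Section \ref{S:Buchi} contains the applications.

\section{Preliminaries on heights and covers}\label{S:prelim}
Throughout, $k$ denotes an algebraically closed field of arbitrary characteristic.
None of our constants will depend on $k$.
The degree of a polynomial is its total degree unless a variable is specified.

For $x \in k(t)$ we write $x'$ for $dx/dt$, and $h(x)$ for the \emph{height} of $x$, i.e.\ the degree of its divisor of poles.
Both $h(x+y)$ and $h(xy)$ are at most $h(x) + h(y)$.
Moreover $h(x') \leq 2h(x)$, and $h(1/x) = h(x)$ for $x \neq 0$.
By Gauss' Lemma, the height of a root in $k(t)$ of a non-zero polynomial is at most the sum of the heights of the coefficients.
We have
$$ h(c_n) = (2n)! + (2n+1)! + 1 \leq 2\,(2n+1)!, $$
so in particular the $c_n$ are pairwise distinct.

A \emph{$d$-cover} is a field $E = k(t)(T)[Y]/(P)$, where $P \in k(t)[T,Y]$ is absolutely irreducible and separable, has degree at most $d$, and has degree at least $2$ in $Y$.
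We say that $P$ \emph{defines} $E$.
An element $c \in k(t)$ is a \emph{value} of $E$ if some place of $E/k(t)$ with residue field $k(t)$ sends $T$ to $c$.
If $P(c,Y)$ has a simple root in $k(t)$, then $c$ is a value.
Conversely, if $c$ is a value and $P$ is monic in $Y$, then $P(c,Y)$ has a root in $k(t)$.

The reductions in the next lemma are classical.
We go through them to see that only degrees enter.

\begin{lem}\label{L:reduction}
Suppose that for every $d$ there exists $N_0(d)$ such that, for every $k$, at most $N_0(d)$ of the $c_n$ are values of any given $d$-cover.
Then Theorem \ref{T:main} holds.
\end{lem}
\begin{proof}
In this proof, \emph{bounded} means bounded in terms of $d$ and $m$.

First let $P \in K(t)[T,Y]$ be irreducible and separable, of degree at most $d$ and of degree at least $2$ in $Y$.
We claim that $P(c_n,Y)$ has a root in $K(t)$ for at most $N_0(d) + d^2$ indices.
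Outside the at most $d^2$ zeros of $\Res_Y(P, \partial P/\partial Y)$, such a root is simple.
If a simple root occurs at all, then $P$ is absolutely irreducible, and the hypothesis applies with $k = \overline{K}$.
This proves the claim.

Now let $F$ and $P$ be as in the theorem, with $r = \deg_Y P$ and leading coefficient $p_r \in F[T]$.
Discarding the zeros of $p_r$ and passing to $p_r^{r-1}P(T, Y/p_r)$, we may assume that $P$ is monic in $Y$.
Let $y_1, \ldots, y_r$ be its roots.

Suppose that $F = K(t)$.
For each non-empty proper subset $I$ of $\{1, \ldots, r\}$, some coefficient $\theta_I$ of $\prod_{i \in I}(Y - y_i)$ lies outside $F(T)$.
This element is separable over $F(T)$ of bounded degree, is integral over $F[T]$, and has poles of bounded order above $T = \infty$.
Hence its minimal polynomial $P_I \in F[T,Y]$ has bounded degree.
If $P(c,Y)$ is reducible, then extending $T \mapsto c$ to a homomorphism $F[T, y_1, \ldots, y_r] \to \overline{F}$ shows that some $P_I(c,Y)$ has a root in $F$.
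By the claim, this happens for a bounded number of the $c_n$.

Suppose next that $F = K(t)(\alpha)$ is separable over $K(t)$.
Choose $\lambda \in K(t)$ such that $y_1 + \lambda\alpha$ generates $F(T, y_1)$ over $K(t)(T)$.
Its minimal polynomial is the norm of $P(T, Y - \lambda\alpha)$ from $F$ to $K(t)$, and the previous case applies to it.
Whenever this norm stays irreducible at $T=c$, so does $P$.

In general, let $F_s$ be the separable closure of $K(t)$ in $F$, and let $q = [F:F_s]$.
Define $P_1 \in F_s[T,Y]$ by $P_1(T, Y^q) = P(T,Y)^q$.
Its roots are the $y_i^q$, and $F(T,y_1^q) = F(T,y_1)$, so $P_1$ is irreducible and separable.
A factorisation of $P(c,Y)$ over $F$ gives one of $P_1(c,Y)$ over $F_s$, and we conclude by the previous case.
\end{proof}

\section{Small generators of a cover}\label{S:generators}
In this section we fix a $d$-cover $E$ and put $r = [E : k(t,T)] \leq d$.

Let $Z = \pp^1_k \times \pp^1_k$ with coordinates $(T,t)$, and let $\varphi : Z \to \pp^1_k$ be the projection to the $t$-line.
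We identify the sections of $\mc O_Z(j,a)$ with the polynomials of degree at most $j$ in $T$ and at most $a$ in $t$.
Let $S$ be the normalisation of $Z$ in $E$, and let $\mc A$ be the direct image of $\mc O_S$ on $Z$.
Normal surfaces are Cohen--Macaulay, so $\mc A$ is locally free of rank $r$.

The trace form gives a non-zero section of $(\det \mc A)^{-2}$, whose divisor is the \emph{discriminant} $\Delta$.
Let $\delta \geq 0$ be its degree in $t$, i.e.\ its intersection number with the line $T = 0$.
The restriction of $\mc A$ to this line has degree $-\delta/2$, whence
\begin{equation}\label{E:chi}
\chi(\mc A(j,0)) = \chi(\mc O_S) + j(r - \delta/2) \qquad (j \geq 0).
\end{equation}
A non-zero section of $\mc A(j,a)$ has a non-zero norm in $\mc O_Z(rj, ra)$.
So there is none if $a < 0$.

On the generic fibre of $\varphi$, the sheaf $\mc A$ is a sum of line bundles whose degrees lie between $-d^2$ and $0$.
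Indeed, the upper bound follows again by taking norms.
For the lower bound, let $p_r(T)$ be the leading coefficient of a polynomial of degree at most $d$ defining $E$.
Then $p_r(T)Y$ is a section of the $d$-th twist, so its powers with exponents $0, \ldots, r-1$ are sections of the $d^2$-th twist, and they span $E$.
It follows that the generic fibre of $S$ over the $t$-line has arithmetic genus at most $d^3$.
It also follows, for $j \geq d^2$, that $\mc A(j,0)$ is globally generated on the generic fibre, that $R^1\varphi_* \mc A(j,0)$ has finite length, and that $\varphi_* \mc A(j,0)$ has rank at most $r(j+1)$.

\begin{lem}\label{L:chi}
We have $\chi(\mc O_S) \geq -d^3$.
\end{lem}
\begin{proof}
Let $\tilde S \to S$ be a resolution of singularities.
As $S$ is normal, the Leray spectral sequence gives $\chi(\mc O_S) \geq \chi(\mc O_{\tilde S})$.
Let $q$ be the dimension of the Albanese variety of $\tilde S$.
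A general fibre of $\tilde S$ over the $t$-line is an integral curve of arithmetic genus at most $d^3$, so its image lies in a translate of an abelian subvariety of dimension at most $d^3$.
The map from $\tilde S$ to the quotient by this subvariety contracts a fibre.
By rigidity it factors through the $t$-line, and hence it is constant.
Thus $q \leq d^3$.

We now use two facts which hold in every characteristic \cite{Bad01}: a surface which is not birationally ruled has a smooth model with nef canonical class, and $12\chi = c_1^2 + c_2$ with $c_2 = 2 - 4q + b_2$.
In the non-ruled case these give $12\chi(\mc O_{\tilde S}) \geq -4q$.
In the ruled case $\chi(\mc O_{\tilde S}) = 1-q$.
\end{proof}

From now on we put $b = 9d^4$.

\begin{lem}\label{L:generation}
There is an integer $a$ with $0 \leq a \leq b(\delta+1)$ and with the following property.
The quotient of $\mc A(b,a)$ by the subsheaf generated by its global sections is supported on finitely many fibres of $\varphi$, and the sum $\ell$ of its lengths at the generic points of these fibres satisfies $\ell \leq (\delta+1)/(4d)$.
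\end{lem}
\begin{proof}
For $j \geq d^2$, write $\varphi_* \mc A(j,0) = \bigoplus_i \mc O(-a_{ij})$, and let $\tau_j$ be the length of $R^1\varphi_* \mc A(j,0)$.
Since $\mc A(j,-1)$ has no non-zero sections, all $a_{ij}$ are non-negative.
The Leray spectral sequence gives $\chi(\mc A(j,0)) = \sum_i (1 - a_{ij}) - \tau_j$.
Together with \eqref{E:chi} and Lemma \ref{L:chi} this yields
\begin{equation}\label{E:slopes}
\sum_i a_{ij} + \tau_j \leq r(j+1) + d^3 - j(r - \delta/2) \leq 2d^3 + j\delta.
\end{equation}
Let $a = \max_i a_{ib}$, so that $a \leq b(\delta+1)$.
Define $\mc A' \subseteq \mc A$ by letting $\mc A'(b,0)$ be the image of $\varphi^*\varphi_* \mc A(b,0)$ in $\mc A(b,0)$.
By the choice of $a$, the global sections of $\mc A(b,a)$ generate $\mc A'(b,a)$.
The sheaf $\mc Q = \mc A/\mc A'$ vanishes on the generic fibre, so it is supported on finitely many fibres.

By construction $\varphi_* \mc A'(b,0) = \varphi_* \mc A(b,0)$.
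Also $R^1\varphi_* \mc A'(b,0) = 0$, because $\mc A'(b,0)$ is a quotient of a bundle pulled back along $\varphi$.
Therefore $\varphi_* \mc Q(b,0) = 0$, and so $\chi(\mc Q(b,0)) \leq 0$.
On the other hand, $R^1\varphi_* \mc Q(d^2,0)$ is a quotient of $R^1\varphi_* \mc A(d^2,0)$, so $\chi(\mc Q(d^2,0)) \geq -\tau_{d^2}$.
Using \eqref{E:slopes} we find
$$ (b - d^2)\ell = \chi(\mc Q(b,0)) - \chi(\mc Q(d^2,0)) \leq \tau_{d^2} \leq 2d^3(\delta+1). $$
As $b - d^2 \geq 8d^4$, the lemma follows.
\end{proof}

The derivations $\partial/\partial t$ and $\partial/\partial T$ extend uniquely to $E$.
We write $y_t$ and $y_T$ for their values at $y \in E$.

\begin{prop}\label{P:generator}
Assume that the line $t = \infty$ is not a component of $\Delta$, and let $a$ be as in Lemma \ref{L:generation}.
There is a generator $y$ of $E$ over $k(t,T)$ with the following properties.
\begin{enumerate}
\item Its minimal polynomial is $Y^r + \sum_{i=1}^r \Phi_i Y^{r-i}$, where $\Phi_i \in k[t,T]$ satisfies $\deg_T \Phi_i \leq ib$ and $\deg_t \Phi_i \leq ia$.
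\item Let $G \in k[t,T,U,W]$ be irreducible with $G(t, T, U, y_t + Uy_T) = 0$ in $E(U)$.
Then the leading coefficient of $G$ with respect to $W$ has degree at least $(\delta-1)/(4d)$ in $t$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $B$ be the integral closure of $k[t,T]$ in $E$, and view $V = H^0(Z, \mc A(b,a))$ as a subspace of $B$.
It spans $E$ over $k(t,T)$.
Let $\mf p$ run over the irreducible polynomials in $k[t,T]$, up to scalars, which define components of $\Delta$.
Let $w$ run over the normalised valuations of $E$ above them, with ramification indices $e_w$ and residue degrees $f_w$.
As $k$ is infinite, we can choose $y \in V$ outside finitely many proper subspaces so that $y$ generates $E$ and, for every $w$, the number
$$ \rho_w = \max\{0, -w(y_t), -w(y_T)\} $$
is as large as it can be for an element of $V$.
Property (1) holds because $y \in V$.

Fix $w$ above $\mf p$, and let $\partial$ be either of the two derivations.
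By the Leibniz rule, $w(\partial x) \geq -\rho_w$ for all $x$ in the $k[t,T]_{(\mf p)}$-module generated by $V$.
Let $\ell_{\mf p}$ be the colength of this module in $B_{(\mf p)}$.
For $x \in B_{(\mf p)}$, the element $\mf p^{\ell_{\mf p}}x$ belongs to the module, and differentiating it gives
$$ w(\partial x) \geq -\rho_w - e_w\ell_{\mf p}. $$
The surface $S$ is smooth in codimension one.
Hence there are $x_1, x_2 \in B$ whose differentials form a basis of the module of differentials of the valuation ring of $w$.
The different at $w$ is generated by the Jacobian determinant of $(t,T)$ with respect to $(x_1,x_2)$, since the Dedekind and K\"ahler differents agree for local complete intersections \cite[\S 10]{Kun86}.
This determinant is the inverse of $(x_1)_t(x_2)_T - (x_1)_T(x_2)_t$.
So the exponent of the different at $w$ is at most $2(\rho_w + e_w\ell_{\mf p})$, and taking norms we get
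\begin{equation}\label{E:different}
\ord_{\mf p} \Delta \leq 2\sum_{w \mid \mf p} f_w\rho_w + 2r\ell_{\mf p}.
\end{equation}

Under the Gauss extension of $w$ to $E(U)$, the element $y_t + Uy_T$ has pole order exactly $\rho_w$.
The least $\mf p$-adic order of a coefficient of its characteristic polynomial over $k(t,T,U)$ is therefore $-\sum_{w \mid \mf p} f_w\rho_w$.
This characteristic polynomial is $(G/g)^i$, where $g$ is the leading coefficient of $G$ and $1 \leq i \leq r$.
By Gauss' Lemma, $\sum_{w \mid \mf p} f_w\rho_w = i\ord_{\mf p} g$.

Now multiply \eqref{E:different} by $\deg_t \mf p$ and sum over $\mf p$.
By the assumption on $t=\infty$, the left-hand side becomes $\delta$.
We have $\ell_{\mf p} = 0$ unless $\mf p$ is a linear polynomial in $t$ alone.
Hence, by Lemma \ref{L:generation},
$$ \delta \leq 2d\deg_t g + 2d\ell \leq 2d \deg_t g + \frac{\delta+1}{2}, $$
which is (2).
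\end{proof}

\section{A reduction theorem for covers with many values}\label{S:reduction}
Call a subset of $k(t)^2$ \emph{$D$-dense} if no non-zero polynomial over $k(t)$ of degree at most $D$ vanishes on it.
The following lemma says that an algebraic function which is almost integral at enough points of small height cannot have a large denominator.

\begin{lem}\label{L:Runge}
For all $s \geq 1$ and $\varepsilon > 0$ there exist $D$ and $C$ with the following property.
Let $G \in k[t,T,U,W]$ be irreducible, of positive degree in $W$ and of degree at most $s$ in $(T,U,W)$.
Let $A, H \geq 0$ be integers, and let $\Sigma \subseteq k(t)^3$ be a set of zeros of $G$ whose projection to the coordinates $(T,U)$ is $D$-dense.
Assume that for each $(c,u,w) \in \Sigma$ there is a non-zero $q \in k[t]$ such that $q$, $qc$, $qu$ are polynomials of degree at most $H$, and $qw$ is a polynomial of degree at most $A+H$.

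Then the degree $\lambda$ in $t$ of the leading coefficient of $G$ with respect to $W$ satisfies $\lambda \leq \varepsilon A + CH$.
\end{lem}
\begin{proof}
Let $\mu, \nu \geq s$ be integers, to be chosen in terms of $s$ and $\varepsilon$, and put $D = s(\mu+\nu)$.
Let $\rho$ be the degree of $G$ in $W$ and $\sigma$ its degree in $(T,U)$.
Put
$$ M = \binom{\nu+2}{2}, \qquad M_1 = \binom{\nu-\sigma+2}{2}, \qquad R = M(\mu+1) - M_1(\mu-\rho+1). $$
Give $t$ weight $1$, give $W$ weight $A$, and give $T$ and $U$ weight $0$.
Fix an integer $\Theta \geq \lambda + \mu A$.
Let $\mc P$ be the $k$-space of all $Q \in k[t,T,U,W]$ of degree at most $\nu$ in $(T,U)$, degree at most $\mu$ in $W$, and weight at most $\Theta$.
Then
$$ \dim \mc P = M\sum_{i=0}^{\mu} (\Theta + 1 - iA). $$
We bound the kernel and the image of the evaluation map $\mc P \to k(t)^\Sigma$.

Let $Q$ lie in the kernel.
Then $\Res_W(G,Q)$ has degree at most $D$ in $(T,U)$ and vanishes on a $D$-dense set, so it is zero.
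Thus $G$ divides $Q$.
As $G$ has weight at least $\lambda + \rho A$, the kernel has dimension at most
$$ M_1\sum_{i=\rho}^{\mu} (\Theta + 1 - \lambda - iA). $$

Since multiples of $G$ vanish on $\Sigma$, the image spans a $k(t)$-space of dimension at most $R$.
So an element of the image is determined by its coordinates at some fixed set of at most $R$ points of $\Sigma$.
At each such point, $q^{\mu+\nu}Q(t,c,u,w)$ is a polynomial in $t$ of degree at most $\Theta + (\mu+\nu)H$.
Hence the image has dimension at most $R(\Theta + 1 + (\mu+\nu)H)$ over $k$.

When we compare dimensions, the terms in $\Theta+1$ cancel, leaving
$$ M_1(\mu-\rho+1)\lambda \leq \big((M - M_1)\mu^2 + M_1s^2\big)A + R(\mu+\nu)H. $$
First choose $\mu$ with $s^2/(\mu-s+1) \leq \varepsilon/2$.
Then choose $\nu$ so large that $(M/M_1 - 1)\mu^2 \leq \varepsilon/2$ for every $\sigma \leq s$.
The lemma holds with $C = M(\mu+1)(\mu+\nu)$.
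\end{proof}

\begin{thm}\label{T:reduction}
For every $d$ there exist $D$ and $C$ with the following property.
Let $E$ be a $d$-cover and $H \geq 1$ an integer.
Let $\Sigma$ be a set of values of $E$, all of height at most $H$, such that $\{(c,c') \mid c \in \Sigma\}$ is $D$-dense.
Then $E$ is defined by a polynomial $\Phi \in k(t)[T,Y]$ which is monic in $Y$, has degree at most $C$, and has coefficients of height at most $CH$.
\end{thm}
\begin{proof}
Replacing $t$ by another generator of $k(t)$ preserves heights and multiplies all derivatives by one non-zero element of $k(t)$.
So we may assume that $t = \infty$ is not a component of $\Delta$.
Let $a$, $y$ and $G$ be as in Proposition \ref{P:generator}, and let $\Phi \in k[t,T,Y]$ be the minimal polynomial of $y$.
It is absolutely irreducible over $k(t)$, because $E/k(t)$ is a regular extension.
Its degree in $(T,Y)$ is at most $bd$, and its coefficients have height at most $ad \leq bd(\delta+1)$.
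It remains to bound $\delta$ by a constant multiple of $H$.

Differentiating $\Phi(t,T,y) = 0$ gives
$$ y_t + Uy_T = -\frac{\Phi_t + U\Phi_T}{\Phi_Y}(t,T,y). $$
So $G$ divides the non-zero polynomial $\Res_Y(\Phi, W\Phi_Y + \Phi_t + U\Phi_T)$, and its degree in $(T,U,W)$ is at most some $s$ depending only on $d$.
Let $D_1$ and $C_1$ be given by Lemma \ref{L:Runge} for this $s$ and for $\varepsilon = 1/(8bd)$.
Put $D = D_1 + bd^2$.
The discriminant of $\Phi$ with respect to $Y$ has degree at most $bd^2$ in $T$.
After removing its zeros from $\Sigma$, the pairs $(c,c')$ still form a $D_1$-dense set.

For each remaining $c \in \Sigma$, the polynomial $\Phi(t,c,Y)$ has a simple root $y_c \in k(t)$.
Differentiating $\Phi(t,c,y_c) = 0$ shows that $y_c'$ is the value of $-(\Phi_t + U\Phi_T)/\Phi_Y$ at $(T,U,Y) = (c,c',y_c)$.
Hence $(c,c',y_c')$ is a zero of $G$.

Let $q_0$ be the denominator of $c$.
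By Proposition \ref{P:generator}(1), $q_0^b y_c$ is a polynomial in $t$ of degree at most $a + bH$.
Put $q = q_0^{b+1}$.
Then $q$, $qc$ and $qc'$ are polynomials of degree at most $(b+1)H$, and $qy_c'$ is a polynomial of degree at most $a + (b+1)H$.
Proposition \ref{P:generator}(2) and Lemma \ref{L:Runge} now give
$$ \frac{\delta-1}{4d} \leq \varepsilon a + C_1(b+1)H \leq \frac{\delta+1}{8d} + C_1(b+1)H. $$
Thus $\delta \leq 3 + 8dC_1(b+1)H$.
\end{proof}

\section{Proof of the main theorem}\label{S:final}
The particular shape of the elements $c_n$ is used only in the following lemma.

\begin{lem}\label{L:large}
For every $s$ there exists $n_0$ with the following property.
Let $n \geq n_0$, and let $\Phi \in k(t)[T,Y]$ be a non-zero polynomial of degree at most $s$ whose coefficients have height at most $s\,(2n-1)!$.
\begin{enumerate}
\item We have $\Phi(c_n, c_n') \neq 0$.
\item If $\Phi$ defines an $s$-cover, then $\Phi(c_n,Y)$ has no root in $k(t)$.
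\end{enumerate}
\end{lem}
\begin{proof}
Suppose that one of the two statements fails for infinitely many $n$, say over the field $k_n$.
Let $F^*$ be the ultraproduct of the fields $k_n(t)$ along a non-principal ultrafilter on these indices.
It carries the derivation $x \mapsto x'$.
Let $F_0$ consist of those $(x_n)_n \in F^*$ for which $h(x_n)/(2n-1)!$ is bounded on some set of the ultrafilter.
Define $F_1$ in the same way with $(2n)!$.
By the properties of the height, $F_0 \subseteq F_1$ are subfields which are stable under the derivation and algebraically closed in $F^*$.
The counterexamples give a non-zero $\Phi \in F_0[T,Y]$.

Let $v$, $z$ and $c$ be the classes of the sequences $t^{(2n)!}$, $(1+t)t^{(2n+1)!}$ and $c_n$, so that $c = v + 1/(v+z)$.
We have $v \in F_1 \setminus F_0$ and $z \notin F_1$.
Hence $v$ and $z$ are algebraically independent over $F_0$.
The elements $\alpha = v'/v$ and $\beta = z'/z$ lie in $F_0$.
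They are distinct, since only the components of $\beta$ have a pole at $t=-1$.
A direct computation gives
\begin{equation}\label{E:Riccati}
c' = \alpha v - \beta(c-v) + (\beta-\alpha)\,v\,(c-v)^2.
\end{equation}
The right-hand side is cubic in $v$.
So $v$, and then $z$, is algebraic over $F_0(c,c')$.
Therefore $c$ and $c'$ are algebraically independent over $F_0$, and it cannot be (1) that fails.

So $\Phi$ is absolutely irreducible and separable, of degree at least $2$ in $Y$, and $\Phi(c,y) = 0$ for some $y \in F^*$.
Put
$$ E_0 = F_0(c,y), \qquad L = F_0(v), \qquad E_1 = E_0(v). $$
Then $v$ is transcendental over $E_0$.
The field $E_1$ is finite and separable over $L(c) = L(z)$, so it is stable under the derivation.

\emph{Step 1: the derivation does not preserve the valuation ring of some place of $E_1/L$ at which $z$ is finite.}
The projective line over an algebraically closed field is simply connected, so $E_0/F_0(c)$ fails to be \'etale at some place $Q_0$ of $E_0/F_0$.
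Let $\mc O$ be its valuation ring.
Put $x = c$ if $c \in \mc O$, and $x = 1/c$ otherwise.
Let $\partial_0$ be the derivation of $E_0$ which extends that of $F_0$ and kills $x$, and let $\partial_1$ be the $F_0$-derivation with $\partial_1 x = 1$.
Then $g' = \partial_0 g + x'\partial_1 g$ for all $g \in E_0$.

We claim that $\partial_0$ and $\partial_1$ do not both preserve $\mc O$.
Assume that they do.
In characteristic $0$ the place is ramified, so the monic irreducible $\pi \in F_0[x]$ below it lies in the square of the maximal ideal.
Then $\partial_1\pi$ lies in the maximal ideal, which is impossible as $\pi$ is separable.
In characteristic $p$, the element $t$ is a $p$-basis of $F_0$, because any $u \in k(t)$ can be written as $\sum_{i<p} t^iu_i^p$ with $h(u_i) \leq h(u)$.
So every $g \in \mc O$ has the form $\sum_{i,j<p} t^ix^jg_{ij}^p$ with $g_{ij} \in E_0$.
Applying $\partial_0^i\partial_1^j$, we see by descending induction on $i+j$ that all $g_{ij}$ lie in $\mc O$.
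Hence $\Omega_{\mc O/F_0[x]} = 0$, contrary to the choice of $Q_0$.
This proves the claim.

Let $Q$ be the Gauss extension of $Q_0$ to $E_1 = E_0(v)$.
It is a place of $E_1/L$, and $z = 1/(c-v) - v$ is finite at $Q$.
By \eqref{E:Riccati}, $x'$ is finite at $Q$ and its residue is a non-constant polynomial in $v$ over the residue field of $Q_0$.
Indeed, this residue is cubic if $x = c$, and equals $(\alpha-\beta)v$ if $x = 1/c$.
It follows that
$$ \ord_Q g' = \min\{\ord_{Q_0} \partial_0 g,\ \ord_{Q_0} \partial_1 g\} \qquad (g \in E_0), $$
and by the claim this is negative for some $g \in \mc O$.

\emph{Step 2: $E_1$ contains an element of $F_1$ which is transcendental over $L$.}
The valuation ring of $Q$ is a localisation of the integral closure of $L[z]$ in $E_1$.
By Step 1 and the quotient rule, there is $g \in E_1$, integral over $L[z]$, such that $g'$ has a pole at $Q$.
By the Riemann--Roch theorem there is $\psi \in E_1$ which has a pole at $Q$, of order $j \geq 1$ say, and no other poles.

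For $\theta \in \{\psi, \psi g^j\}$, at every place of $E_1/L$ we have $\ord\theta \geq j\min\{0, \ord g, \ord g'\}$.
By the valuative criterion, $\theta X^j$ is integral over the graded subring $L[X, gX, g'X]$ of $E_1[X]$.
So each of these two elements satisfies an equation
\begin{equation}\label{E:integral}
\theta^l + A_1(g,g')\theta^{l-1} + \dots + A_l(g,g') = 0,
\end{equation}
where $A_i$ is a polynomial over $L$ of degree at most $ij$.

These two equations, and an integral equation for $g$ over $L[z]$, hold in $k_n(t)$ for almost all $n$.
We pass to the $n$-th components without changing notation.
For a place $\mf p$ of $k_n(t)$ put $|u|_{\mf p} = 2^{-\ord_{\mf p}u}$.
Let $\gamma_{\mf p}$ be the maximum of $1$ and the absolute values of the finitely many coefficients from $L$ in the three equations.
Since $L \subseteq F_1$, we have $\sum_{\mf p} \log_2 \gamma_{\mf p} = O((2n)!)$.

The only pole of $z$ is $\infty$, so every other pole of $g$ has $\gamma_{\mf p} \geq 2$.
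The set $\Pi$ of poles of $g$ therefore has $O((2n)!)$ elements.
Outside $\Pi$ we have $|g'|_{\mf p} \leq 1$, and on $\Pi$ we have $|g'|_{\mf p} \leq 2|g|_{\mf p}$.
From \eqref{E:integral} we get
$$ |\psi|_{\mf p}\max\{1, |g|_{\mf p}\}^j \leq \gamma_{\mf p}\max\{1, |g|_{\mf p}, |g'|_{\mf p}\}^j. $$
Consequently $h(\psi) \leq \sum_{\mf p}\log_2\gamma_{\mf p} + j\,\#\Pi = O((2n)!)$.
This means that $\psi \in F_1$.

Finally, $z$ is algebraic over $L(\psi) \subseteq F_1$, so $z \in F_1$.
This is a contradiction.
\end{proof}

\begin{thm}\label{T:values}
For every $d$ there exists $N_0(d)$ such that, for every $k$, at most $N_0(d)$ of the $c_n$ are values of any given $d$-cover.
\end{thm}
\begin{proof}
Let $D$ and $C$ be as in Theorem \ref{T:reduction}, and put $M = \binom{D+2}{2}$.
Let $s$ be sufficiently large in terms of $D$ and $C$, and take $n_0$ from Lemma \ref{L:large}.
We show that $N_0(d) = n_0 + M$ will do.
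If not, there are a $d$-cover $E$ and indices $n_0 < n_1 < \dots < n_{M+1}$ such that $c_{n_1}, \ldots, c_{n_{M+1}}$ are values of $E$.
Note that
\begin{equation}\label{E:gap}
h(c_{n_j}) \leq 2\,(2n_{i+1}-1)! \qquad (1 \leq j \leq i \leq M).
\end{equation}

Let $V_i$ be the $k(t)$-space of polynomials of degree at most $D$ which vanish at $(c_{n_j}, c_{n_j}')$ for $1 \leq j \leq i$.
Thus $\dim V_0 = M$.
Suppose that $i < M$ and $V_i \neq 0$.
By Cramer's rule and \eqref{E:gap}, $V_i$ has a non-zero element with coefficients of height at most $s\,(2n_{i+1}-1)!$.
By Lemma \ref{L:large}(1), this element is not in $V_{i+1}$.
Hence $V_M = 0$, which says that the first $M$ pairs form a $D$-dense set.

By Theorem \ref{T:reduction} and \eqref{E:gap}, $E$ is defined by a polynomial $\Phi$, monic in $Y$, of degree at most $s$ and with coefficients of height at most $s\,(2n_{M+1}-1)!$.
As $c_{n_{M+1}}$ is a value of $E$, the polynomial $\Phi(c_{n_{M+1}},Y)$ has a root in $k(t)$.
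This contradicts Lemma \ref{L:large}(2).
\end{proof}

\noindent
Theorem \ref{T:main} now follows from Theorem \ref{T:values} and Lemma \ref{L:reduction}.

\section{Existentially defining multiplication}\label{S:Buchi}
In this section $F$ is a finite extension of $K(t)$, and $f \in F[X]$ has non-zero derivative.
We begin with the analogue of B\"uchi's problem for $f$.

\begin{cor}\label{C:Buchi}
For every $d$ there exists $M$, depending only on $d$, $\deg f$ and $[F:K(t)]$, with the following property.
If $Q \in F[T]$ has degree at most $d$, and $Q(c_n) \in f(F)$ for at least $M$ indices $n$, then $Q = f \circ R$ for some $R \in F[T]$.
\end{cor}
\begin{proof}
We may assume that $Q$ is not constant.
Then no root of $f(Y) - Q(T)$ is algebraic over $F$, so none is a root of the derivative of $f$.
Thus $f(Y) - Q(T)$ is separable, and its irreducible factors can be taken monic in $Y$.
By Theorem \ref{T:main}, the factors of degree at least $2$ in $Y$ acquire a root in $F$ at a bounded number of the $c_n$.
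For larger $M$ there must be a factor $Y - R(T)$.
\end{proof}

Let $\mc L_f$ be the language with the symbols $0$, $1$, $+$, unary function symbols for multiplication by $t$ and by each coefficient of $f$, and a unary relation symbol for $f(F)$.
A formula is \emph{primitive positive} if it is an existentially quantified conjunction of atomic formulas.

\begin{thm}\label{T:multiplication}
If $f - f(0)$ is not an additive polynomial, then the graph of multiplication in $F$ is defined by a primitive positive $\mc L_f$-formula.
\end{thm}
\begin{proof}
In this proof, \emph{definable} refers to primitive positive $\mc L_f$-formulas.
Let $F_0$ be the subfield of $F$ generated by $t$ and the coefficients of $f$.
It is infinite and contains every $c_n$.
Clearing denominators shows that linear equations over $F_0$ are definable.
Identify polynomials in $T$ of degree at most $\deg f$ with their vectors of coefficients.
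By Corollary \ref{C:Buchi}, the set
$$ V = \{ f(xT+y) \mid x, y \in F \} $$
is definable, namely by the conditions $Q(c_n) \in f(F)$ for $n = 1, \ldots, M$.

Write $f(X+Y) = \sum_j f^{[j]}(Y)X^j$.
Apply Theorem \ref{T:main} to the factors of $f(Y) - f(T)$.
We find $u$ among the $c_n$ such that every $y \in F$ with $f(y) = f(u)$ equals $\sigma(u)$ for a linear $\sigma \in F[T]$ with $f \circ \sigma = f$.
We may also arrange that $f^{[j]}(u) \neq 0$ whenever $f^{[j]} \neq 0$.
For $y = \sigma(u)$ we have $f(xT+y) = f(\sigma^{-1}(xT+y)) = f(x_1T + u)$ for some $x_1 \in F$.
Therefore
$$ \{ Q \in V \mid Q(0) = f(u) \} = \Big\{ \sum_j f^{[j]}(u)\,x^j\,T^j \;\Big|\; x \in F \Big\}. $$
Since $f^{[1]} \neq 0$, the map $x \mapsto x^j$ is definable whenever $f^{[j]} \neq 0$.

If $x \mapsto x^j$ is definable and $\binom{j}{i} \neq 0$ in $F$, then so is $(x,y) \mapsto x^iy^{j-i}$.
Indeed, it is an $F_0$-linear combination of the maps $(x+\lambda y)^j$ for $j+1$ distinct $\lambda \in F_0$.
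In characteristic $0$ we take $j = 2$ and $i=1$, and we are done.

In characteristic $p$, by hypothesis $f^{[j]} \neq 0$ for some $j$ whose digits in base $p$ have sum at least $2$.
By Lucas' theorem there are powers $q_1 \leq q_2$ of $p$ such that $\binom{j}{q_1+q_2}$ and $\binom{q_1+q_2}{q_1}$ are prime to $p$.
Applying the previous paragraph twice, we find that $x^{q_1+q_2}$ and then $x^{q_1}y^{q_2}$ are definable.
Setting $y=1$ gives the injective map $x \mapsto x^{q_1}$.
Hence, with $q = q_2/q_1$, the map $\mu(x,y) = xy^q$ is definable.
Finally, $z = xy$ holds if and only if $\mu(1,z) = \mu(\mu(1,x),y)$.
\end{proof}

\begin{cor}\label{C:diagonal}
Let $K$ have characteristic $p>0$.
Assume that $K$ has no algebraically closed subfield, or that $F = K(t)$.
Let $e \geq 2$ be an integer which is not a power of $p$.
Then solvability in $F$ is undecidable for systems of diagonal equations of degree $e$ with coefficients in $\ff_p[t]$.
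It is also undecidable for single diagonal equations with such coefficients whose degree is $e$ times a power of $p$.
\end{cor}
\begin{proof}
Solvability in $F$ of arbitrary polynomial equations with coefficients in $\ff_p[t]$ is undecidable.
Under the first assumption this is \cite[Theorem 1.4]{Daa25}, and under the second it is proved in \cite{Ex26}.

Suppose first that $p \nmid e$.
Apply Theorem \ref{T:multiplication} to $f = X^e$.
It turns a polynomial equation, effectively, into a system of linear equations over $\ff_p[t]$ in which some unknowns are required to be $e$-th powers.
There are $\lambda_i, \mu_i \in \ff_p(t)$ with $X = \sum_{i=0}^e \lambda_i(X+\mu_i)^e$.
So each of the other unknowns may be replaced by $\sum_i \lambda_iX_i^e$ with new unknowns $X_i$.
After clearing denominators we have a diagonal system of degree $e$.

In general, write $e = e_0q$ with $p \nmid e_0$ and $q$ a power of $p$, so that $e_0 \geq 2$.
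Raising a diagonal system of degree $e_0$ to the $q$-th power gives an equivalent one of degree $e$.

For the last statement, let $g_1 = \dots = g_l = 0$ be a diagonal system of degree $e$.
The element $t$ has non-zero value under some discrete valuation of $F$, so its degree over $F^q$ is at least a fixed positive multiple of $q$, for every power $q$ of $p$.
Choose $q$ such that this degree is at least $l$.
Then the system is equivalent to the single equation $\sum_{i=1}^l t^{i-1}g_i^q = 0$, which is diagonal of degree $eq$.
\end{proof}

\end{document}
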